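\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqt}{\mathbf{F}_q^{\times}}
\newcommand{\Fqn}{\mathbf{F}_{q^{\nu}}}
\newcommand{\bFq}{\overline{\mathbf{F}}_q}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Av}{\mathop{\mathbf{E}}}
\newcommand{\up}[1]{\boldsymbol{#1}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\KL}{\mathcal{K}\ell}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Swan}{Swan}
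\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Moments and transference]{Moments and transference for exponential sums: a short proof of the bilinear bounds for generalized Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kowalski, Michel and Sawin that bilinear forms with generalized Kloosterman sums modulo a prime $q$ have power-saving cancellation in the range $MN\geq q^{3/4+\delta}$. Earlier proofs stratify a family of complete sums in three variables and count the points of the strata in a small box. We replace both steps by an inequality that bounds the average of an exponential sum over any small product set by one of its complete moments. It follows by induction on the number of variables from Deligne's theory of weights and a classical bound for Betti numbers.
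\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

Let $q$ be a prime and let $K$ be a bounded function on $\Fq$. Many questions about primes or $L$-functions come down to finding cancellation in
\[
B(K,\up\alpha,\up\beta)=\sum_{m\leq M}\sum_{n\leq N}\alpha_m\beta_nK(mn),
\]
where only the size of the coefficients is known. Cauchy's inequality gives the bound $O(\|\up\alpha\|_2\|\up\beta\|_2(MN)^{1/2})$. For typical $K$, the P\'olya--Vinogradov method improves on this once one variable is longer than $q^{1/2}$. Friedlander and Iwaniec~\cite{FI} and Fouvry and Michel~\cite{FM} reached shorter ranges for special $K$. They used the $+ab$ shift of Vinogradov and Karatsuba, a relative of Burgess's method.

We are concerned with the sums
\[
\Kl_k(x;\up\chi,q)=q^{-(k-1)/2}\sum_{\substack{y_1,\dots,y_k\in\Fqt\\ y_1\cdots y_k=x}}\chi_1(y_1)\cdots\chi_k(y_k)\,e\Bigl(\frac{y_1+\cdots+y_k}{q}\Bigr),
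\]
where $k\geq2$ and $\up\chi=(\chi_1,\dots,\chi_k)$ is a tuple of characters of $\Fqt$. They vanish at $x=0$, and are bounded by $k$ by the work of Deligne and Katz. The tuple $\up\chi$ is \emph{Kummer-induced} if, as a multiset, it is invariant under multiplication by some non-trivial character.

Kowalski, Michel and Sawin obtained cancellation for $MN\geq q^{7/8+\delta}$ when the characters are trivial~\cite{KMS1}. They then reached $MN\geq q^{3/4+\delta}$ for all tuples with their Property NIO~\cite[Th.~1.2]{KMS2}. Such tuples are by definition not Kummer-induced, so their theorem is contained in the following statement.

\begin{theorem}\label{thII}
For every $\delta>0$ there is $\eta>0$ with the following property. Let $k\geq2$, let $q$ be prime, let $c\in\Fqt$, and suppose that $\up\chi$ is not Kummer-induced. If $q^\delta\leq M,N<q$ and $MN\geq q^{3/4+\delta}$, then
\[
\sum_{m\leq M}\sum_{n\leq N}\alpha_m\beta_n\Kl_k(cmn;\up\chi,q)\ll_{k,\delta}\|\up\alpha\|_2\|\up\beta\|_2(MN)^{1/2-\eta}
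\]
for all complex $\alpha_m$ and $\beta_n$.
\end{theorem}

The convention $M,N<q$ is that of~\cite[\S4]{KMS2}; periodicity makes some upper bound necessary. The same method gives the companion result~\cite[Th.~1.3]{KMS2}.

\begin{theorem}\label{thI}
For every $\delta>0$ there is $\eta>0$ such that, for $k,q,c,\up\chi$ as above, $q^\delta\leq M,N<q$ and $MN^2\geq q^{1+\delta}$, we have
\[
\sum_{m\leq M}\sum_{n\leq N}\alpha_m\Kl_k(cmn;\up\chi,q)\ll_{k,\delta}\|\up\alpha\|_2(MN^2)^{1/2-\eta}.
\]
\end{theorem}

Theorem~\ref{thprecise} gives explicit exponents and lets $m$ range over an arbitrary set, with largest element $M^+$. It contains the quantitative statement~\cite[Th.~4.1]{KMS2} whenever $NM^+\leq q$, and often improves it there. For arbitrary sets it contains that statement when the H\"older parameter $l$ is a multiple of $3$. In the remaining case our exponent is slightly weaker; see Remark~\ref{rmcompare}.

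\subsection{Principle of the transference method}

As in all the works above, shifting and H\"older's inequality lead to complete sums $\Sigma(\up b)$ in three variables, depending on $\up b\in\Fq^{2l}$. One must show that $\Sigma(\up b)\ll q^{3/2}$ on average over a box whose side is a small power of $q$.

In~\cite{KMS2} this is done with an explicit stratification of the space of $\up b$, vanishing cycles, and a long inductive parameterization of the strata. The simplest earlier proof that we know is that of Fouvry, Kowalski, Michel and Sawin~\cite{FKMS}, which also treats far more general trace functions. Following Xu~\cite{Xu}, they bound the dimensions of the strata by moments of $\Sigma$. They then bound the degrees of the strata by Quantitative Sheaf Theory~\cite{QST}, and count their points in the box.

We keep the moments and go from them directly to the box. Suppose that the mean of $|\Sigma(\up b)|^{2t}$ over $F^{2l}$ is $O(|F|^{3t})$ as $F$ runs over the finite extensions of $\Fq$. We show that the mean of $|\Sigma(\up b)|$ over $\mcB^{2l}$ is then $\ll q^{3/2}$, for \emph{any} set $\mcB\subset\Fq$ with at least $q^{1/(2t)}$ elements.

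To see why, fix one coordinate of $\up b$. The sum of $|\Sigma|^{2t}$ over the other coordinates grows like an \emph{integral} power of $|F|$. By positivity, this power is at most that of the full sum, and only boundedly many values of the coordinate can attain it. All other values therefore gain a whole factor $|F|$, and we can move on to the next coordinate. No exceptional variety is constructed, and no degree has to be controlled.

\begin{remark}
The computation of moments by exchanging two sums, and its combination with the integrality of weights, are due to Xu~\cite{Xu}, who credits an insight of Larsen. They were brought to the present problem in~\cite{FKMS}. Lemma~\ref{lmuniform} is the familiar principle behind Hooley's method of moments~\cite{Hoo}. Lemma~\ref{lmintegral} is a form of Katz's diophantine criterion; compare~\cite{Xu} and~\cite[Lemma~11.1]{KMS2}. Lemma~\ref{lmproducts} is a variant of the Goursat--Kolchin--Ribet criterion of~\cite[\S1.8]{ESDE}, in the spirit of~\cite{FKM,FKMS}. The additive twists used when $NM^+\leq q$ go back to~\cite{KMS1}. Our contribution is Proposition~\ref{prtransfer}, whose induction is modelled on the Schwartz--Zippel lemma, and the resulting proof.
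\end{remark}

\subsection*{Notation}

We put $e(z)=e^{2\pi iz}$ and $\psi(x)=e(x/q)$. The letter $F$ denotes a finite extension of $\Fq$. Characters of $\Fq$ and $\Fqt$ give characters $\psi_F$ and $\chi_F$ by composition with the trace and the norm. Multiplicative characters, including the trivial one, vanish at $0$. The symbol $\Av$ denotes an average over a finite set. We write $O_*(\cdot)$ when the implied constant may depend on everything except $F$. Sheaves are $\ov{\mathbf Q}_\ell$-sheaves for a prime $\ell\neq q$, and we identify $\ov{\mathbf Q}_\ell$ with $\mathbf C$.

\section{Reduction to complete exponential sums}\label{secred}

We fix $k\geq2$, a tuple $\up\chi$ that is not Kummer-induced, and $c\in\Fqt$, and we put $K(x)=\Kl_k(cx;\up\chi,q)$. In this section, implied constants depend only on $k$, $\eps$ and the integers $l$ and $t$ below. We may therefore assume that $q$ is large in terms of these.

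Let $1\leq N<q$ be an integer. Let $\mcM\subset\{1,\dots,q-1\}$ have $M$ elements, the largest being $M^+$. From now on $m$ ranges over $\mcM$ in $B(K,\up\alpha,\up\beta)$.

\begin{theorem}\label{thprecise}
Let $l,t\geq1$ be integers with $N\geq q^{1/(2t)}$. Assume that either
\[
\text{\emph{(a)}}\quad l\geq3t,\qquad\text{or}\qquad\text{\emph{(b)}}\quad l\geq3t-2\ \text{ and }\ NM^+\leq q.
\]
Put $D=1+N\min(N,M^+)\,q^{-1-1/(2t)}$. Then, for every $\eps>0$,
\[
B(K,\up\alpha,\up\beta)\ll q^\eps\|\up\alpha\|_2\|\up\beta\|_2(MN)^{1/2}\biggl(\frac1M+\Bigl(\frac{D^{1/2}q^{\frac34+\frac1{4t}}}{MN}\Bigr)^{1/l}\biggr)^{1/2}.
\]
\end{theorem}

\begin{remark}\label{rmcompare}
The bound of~\cite[Th.~4.1]{KMS2} has $q^{3/4+3/(4l)}$ in the numerator. It assumes $N\geq q^{3/(2l)}$ and $N\min(N,M^+)\ll q^{1+3/(2l)}$.

If $3\mid l$, case (a) with $t=l/3$ gives exactly that bound. If $NM^+\leq q$, case (b) with $t=\lceil l/3\rceil$ gives it for every $l$, with a smaller power of $q$ when $3\nmid l$. If $3\nmid l$ and $NM^+>q$, we do not recover it: case (a) with $t=\lfloor l/3\rfloor\geq 1$ has $1/(4t)$ in place of $3/(4l)$. This does not affect Theorem~\ref{thII}. For comparison, the exponent in~\cite{FKMS} is $3/4+7/(4l)$.
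\end{remark}

\begin{proof}[Deduction of Theorem~\ref{thII}]
By symmetry we may assume $N\leq M$, so that $M\geq q^{3/8}$. Take $t=\lceil1/(2\delta)\rceil$ and $l=3t$. Then $N\geq q^{1/(2t)}$ and
\[
\frac{Dq^{3/2+1/(2t)}}{(MN)^2}\leq\frac{q^{3/2+1/(2t)}}{(MN)^2}+\frac{q^{1/2}}{M^2}\leq q^{-\delta}+q^{-1/4}.
\]
So Theorem~\ref{thprecise} saves a power of $q$ depending only on $\delta$. This suffices because $MN<q^2$.
\end{proof}

We now introduce the complete sums. Let
\[
\Omega=\Bigl\{\Bigl(\frac{\zeta_1-\zeta_2}{\zeta_3-\zeta_4}\Bigr)^k\ \Big|\ \zeta_i\in\bFq,\ \zeta_i^k=1,\ \zeta_1\neq\zeta_2,\ \zeta_3\neq\zeta_4\Bigr\}.
\]
This set has at most $k^4$ elements, contains $1$, and is stable under inversion and Galois conjugation. Put
\[
X_I=\Fq\times\Fqt,\qquad X_{II}=\{(r,s,s')\in\Fq\times\Fqt\times\Fqt\mid s/s'\notin\Omega\}.
\]
For $b\in\Fq$, define
\[
\bK(x,b)=\begin{cases}K(s(r-b))&\text{if }x=(r,s)\in X_I,\\[2pt] K(s(r-b))\,\ov{K(s'(r-b))}&\text{if }x=(r,s,s')\in X_{II}.\end{cases}
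\]
For $\up b\in\Fq^{2l}$ and $\up h\in\Fq^4$, put $\bK(x,\up b)=\prod_{i=1}^l\bK(x,b_i)\ov{\bK(x,b_{l+i})}$ and
\[
\Sigma_I(\up b)=\sum_{x\in X_I}\bK(x,\up b),\qquad
\Sigma_{II}(\up b,\up h)=\sum_{x\in X_{II}}\bK(x,\up b)\,\psi\bigl((h_1-h_2)s+(h_3-h_4)s'\bigr).
\]

\begin{theorem}\label{thcomplete}
Let $\mcB,\mcH\subset\Fq$ each have at least $\frac18q^{1/(2t)}$ elements. Then
\begin{align}
\Av_{\up b\in\mcB^{2l}}|\Sigma_{II}(\up b,\up0)|&\ll q^{3/2}&&\text{if }l\geq3t,\label{c1}\\
\Av_{\up b\in\mcB^{2l}}\ \Av_{\up h\in\mcH^4}|\Sigma_{II}(\up b,\up h)|&\ll q^{3/2}&&\text{if }l\geq3t-2,\label{c2}\\
\Av_{\up b\in\mcB^{2l}}|\Sigma_I(\up b)|&\ll q&&\text{if }l\geq2t.\label{c3}
\end{align}
\end{theorem}

This is proved in Section~\ref{secend}. In both applications we take
\[
B=\lceil q^{1/(2t)}\rceil,\qquad \mcB=\{1,\dots,B\},\qquad A=\lceil N/B\rceil.
\]
Then $B\leq N$, $A<q$ and $N\leq AB\leq2N$.

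\subsection{Type II sums}

We prove Theorem~\ref{thprecise}. Put $T(n)=\sum_m\alpha_mK(mn)$. For $1\leq a\leq A$ and $b\in\mcB$, the integers $n-ab$ with $1\leq n\leq3N$ cover $[1,N]$. By Cauchy's inequality and positivity,
\[
|B(K,\up\alpha,\up\beta)|^2\leq\|\up\beta\|_2^2\ \frac1A\sum_{a\leq A}\sum_{n\leq3N}\Av_{b\in\mcB}|T(n-ab)|^2 .
\]
We expand the square as a sum over $m,m'\in\mcM$. The pairs with $m/m'\in\Omega$ modulo $q$ contribute $\ll N\|\up\alpha\|_2^2\|\up\beta\|_2^2$. For the other pairs, the point $x=(n/a,am,am')$ lies in $X_{II}$, and
\[
K(m(n-ab))\ov{K(m'(n-ab))}=\bK(x,b).
\]
Let $w(x)$ be the sum of $|\alpha_m\alpha_{m'}|$ over the quadruples $(a,n,m,m')$ that give $x$, and put $z(x)=\Av_{b\in\mcB}\bK(x,b)$. We obtain
\begin{equation}\label{shifted}
|B(K,\up\alpha,\up\beta)|^2\ll\|\up\beta\|_2^2\Bigl(N\|\up\alpha\|_2^2+\frac1A\sum_{x\in X_{II}}w(x)|z(x)|\Bigr).
\end{equation}

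We claim that
\begin{equation}\label{weights}
\sum_xw(x)\ll ANM\|\up\alpha\|_2^2,\qquad\sum_xw(x)^2\ll q^\eps DAN\|\up\alpha\|_2^4.
\end{equation}
The first bound is clear. By Cauchy's inequality, the second sum is at most $\sum|\alpha_m\alpha_{m'}|^2\mu$, summed over quadruples, where $\mu$ counts the quadruples $(a_1,n_1,m_1,m_1')$ with the same image. These satisfy
\[
a_1n\equiv an_1,\qquad a_1m_1\equiv am\pmod q,
\]
and $a_1$ determines such a quadruple up to three choices of $n_1$.

Given $(a,n_1)$, the divisor bound shows that the first congruence has $\ll q^\eps(1+AN/q)$ solutions $(a_1,n)$. For fixed $m,m'$, this bounds the average of $\mu$ over $(a,n)$. Given $(a,m)$, the second congruence has $\ll q^\eps(1+AM^+/q)$ solutions $(a_1,m_1)$, which also bounds $\mu$. The smaller of the two bounds is $\ll q^\eps D$, and~\eqref{weights} follows.

Next we claim that
\begin{equation}\label{zmoment}
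\sum_{w(x)\neq0}|z(x)|^{2l}\ll q^{3/2}.
\end{equation}
In case (a), the sum over all of $X_{II}$ equals $\Av_{\up b}\Sigma_{II}(\up b,\up 0)$, so~\eqref{c1} applies. In case (b), let $H=\lceil B/8\rceil\leq B/4$, $\mcH=\{1,\dots,H\}$ and $\rho(s)=\Av_{h\in\mcH}\psi(hs)$. We have $Ham\leq NM^+/2\leq q/2$, hence $|\rho(am)|\geq2/\pi$. The left side of~\eqref{zmoment} is therefore
\[
\ll\sum_{x\in X_{II}}|z(x)|^{2l}|\rho(s)\rho(s')|^2=\Av_{\up b\in\mcB^{2l}}\ \Av_{\up h\in\mcH^4}\Sigma_{II}(\up b,\up h),
\]
and~\eqref{c2} applies.

H\"older's inequality now gives
\begin{align*}
\frac1A\sum_xw|z|&\leq\frac1A\Bigl(\sum_xw\Bigr)^{1-\frac1l}\Bigl(\sum_xw^2\Bigr)^{\frac1{2l}}\Bigl(\sum_{w(x)\neq0}|z|^{2l}\Bigr)^{\frac1{2l}}\\
&\ll q^\eps\|\up\alpha\|_2^2\,MN\Bigl(\frac{Dq^{3/2}}{ANM^2}\Bigr)^{\frac1{2l}}.
\end{align*}
Since $A\gg Nq^{-1/(2t)}$, inserting this in~\eqref{shifted} proves Theorem~\ref{thprecise}.\qed

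\subsection{Type I sums}

We prove Theorem~\ref{thI}. Take $t=\lceil1/\delta\rceil$ and $l=2t$. We have
\[
\sum_{n\leq N}K(mn)=\frac1A\sum_{a\leq A}\sum_{n\leq3N}\Av_{b\in\mcB}\mathbf 1_{1\leq n-ab\leq N}\,\bK\bigl((n/a,am),b\bigr).
\]
The indicator restricts $b$ to a subinterval of $\mcB$. Its Fourier transform at $\xi\in\mathbf R/\mathbf Z$ is at most $\min(B,\|\xi\|^{-1})$ in modulus. Hence
\[
B(K,\up\alpha,\up1)\ll\frac{\log q}A\max_\xi\sum_{x\in X_I}w(x)|z_\xi(x)|,\qquad z_\xi(x)=\Av_{b\in\mcB}e(b\xi)\bK(x,b),
\]
where $w(x)$ is now the sum of $|\alpha_m|$ over the triples $(a,n,m)$ with $(n/a,am)=x$.

The argument for~\eqref{weights} gives $\sum w\ll AN\|\up\alpha\|_1$ and $\sum w^2\ll q^\eps DAN\|\up\alpha\|_2^2$. By~\eqref{c3} we have $\sum_x|z_\xi(x)|^{2l}\ll q$. The same H\"older inequality yields
\[
B(K,\up\alpha,\up1)\ll q^\eps\|\up\alpha\|_1^{1-\frac1l}\|\up\alpha\|_2^{\frac1l}N\Bigl(\frac{Dq^{1+1/l}}{N^2}\Bigr)^{\frac1{2l}}
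\ll q^\eps\|\up\alpha\|_2M^{1/2}N\Bigl(\frac{q^{1+1/l}}{MN^2}+\frac1M\Bigr)^{\frac1{2l}}.
\]
The last bracket is $\ll q^{-\delta/2}$, and Theorem~\ref{thI} follows.\qed

\section{The transference inequality}

This section does not involve Kloosterman sums.

\begin{definition}\label{defsum}
An \emph{exponential sum in $d$ variables of complexity at most $C$} is a family of functions on $F^d$, indexed by the finite extensions $F$ of $\Fq$, of the form
\[
\phi(\up y;F)=|F|^{-p}\sum_{\substack{\up z\in F^n\\P_1(\up y,\up z)=\cdots=P_u(\up y,\up z)=0}}\psi_F(f(\up y,\up z))\prod_{j=1}^v\lambda_{j,F}(g_j(\up y,\up z)).
\]
Here $p\in\mathbf Z$, the $\lambda_j$ are characters of $\Fqt$, and $f$, $g_j$, $P_i$ are polynomials over $\Fq$. The numbers $d,n,u,v$ and all the degrees are at most $C$.
\end{definition}

Products, complex conjugates and sums over some of the variables are again of this form, with complexity bounded in terms of $C$. Fixing a variable at a point of $\Fq$ does not increase the complexity. In particular
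\[
\|\phi\|_F^2=\sum_{\up y\in F^d}|\phi(\up y;F)|^2
\]
is an exponential sum in no variables, of complexity bounded in terms of $C$.

Let $V$ be the variety defined by $P_i=0$ and $g_j\neq0$, and let $\pi\colon V\to\Aa^d$ be the projection. The summand is the trace function of a lisse sheaf $\mcL$ of rank one on $V$. By the trace formula, $\phi$ is the alternating sum of the trace functions of the sheaves $R^i\pi_!\mcL(p)$. We use two classical facts.

\begin{itemize}
\item[(F1)] The sheaves $R^i\pi_!\mcL(p)$ are constructible and mixed with integral weights, and an irreducible lisse mixed sheaf is pure (Deligne~\cite[3.3.1, 3.4.1]{Del}). So $\Aa^d$ is a finite disjoint union of smooth connected subvarieties over $\Fq$, on each of which $\phi$ is a $\mathbf Z$-linear combination of trace functions of irreducible lisse sheaves that are pure of integral weight. We need no bound on this partition.
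\item[(F2)] If $d=0$, then $\sum_i\dim H^i_c(V_{\bFq},\mcL)$ is bounded in terms of $C$ alone (Katz~\cite[Th.~12]{Betti}, refining work of Bombieri and of Adolphson and Sperber).
\end{itemize}

\begin{lemma}\label{lmuniform}
Let $\phi$ be an exponential sum in no variables, of complexity at most $C$. If $\phi(F)=O_*(|F|^\kappa)$ for some real $\kappa$, then $\phi(F)\ll_C|F|^\kappa$ for all $F$.
\end{lemma}

\begin{proof}
By (F2), $\phi(\Fqn)=\sum_in_i\omega_i^\nu$, with distinct $\omega_i\neq0$ and non-zero integers $n_i$ such that $\sum|n_i|\ll_C1$. The series $\sum_\nu\phi(\Fqn)T^\nu$ converges for $|T|<q^{-\kappa}$ and has a pole at each $1/\omega_i$. Thus $|\omega_i|\leq q^\kappa$ for all $i$.
\end{proof}

\begin{lemma}\label{lmintegral}
Let $\phi$ be an exponential sum that is not identically zero. There is an integer $\gamma=\gamma(\phi)$ such that
\[
\|\phi\|_F^2=O_*(|F|^\gamma)\qquad\text{and}\qquad\lim_{R\to\infty}\frac1R\sum_{\nu\leq R}q^{-\nu\gamma}\|\phi\|^2_{\Fqn}\geq1.
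\]
\end{lemma}

\begin{proof}
Let $Y$ be a piece of the partition in (F1) on which the linear combination is not empty, and let $d_Y$ be its dimension. Let $w_Y$ be the largest weight that occurs. Write the part of that weight as $\sum n_it_{\mcF_i}$, with non-zero integers $n_i$ and pairwise non-isomorphic irreducible $\mcF_i$. By purity, $\ov{t_{\mcF_j}}=|F|^{w_Y}t_{\mcF_j^\vee}$. The trace formula and Deligne's theorem~\cite[3.3.1]{Del} give, for $F=\Fqn$,
\[
|F|^{-d_Y-w_Y}\sum_{\up y\in Y(F)}|\phi(\up y;F)|^2=\sum_{i,j}n_in_j\operatorname{Tr}(\mathrm{Fr}^\nu\mid W_{ij})+O_*(|F|^{-1/2}),
\]
where $W_{ij}=H^{2d_Y}_c(Y_{\bFq},\mcF_i\otimes\mcF_j^\vee)(d_Y)$.

By Poincar\'e duality, $W_{ij}$ is dual to $H^0(Y_{\bFq},\mcF_i^\vee\otimes\mcF_j)$. The sheaf $\mcF_i^\vee\otimes\mcF_j$ is pure of weight $0$. It is also semisimple, being a tensor product of irreducible representations in characteristic zero. So Frobenius acts semisimply on this space, with eigenvalues of modulus $1$. Its fixed space is $\operatorname{Hom}_Y(\mcF_i,\mcF_j)$, which has dimension $1$ if $i=j$ and $0$ otherwise.

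The displayed quantity is therefore bounded, and its mean over $\nu$ is $\sum n_i^2\geq1$. We take for $\gamma$ the maximum of $d_Y+w_Y$ over the pieces.
\end{proof}

We put $\gamma(0)=-\infty$. Note that $\|\phi\|_F^2=O_*(|F|^\kappa)$ holds if and only if $\gamma(\phi)\leq\kappa$.

\begin{proposition}[Transference]\label{prtransfer}
Let $\phi$ be an exponential sum in $d$ variables of complexity at most $C$. Suppose that, for some real $\kappa$,
\[
\Av_{\up y\in F^d}|\phi(\up y;F)|^2=O_*(|F|^\kappa).
\]
Then, for $0<\theta\leq1$ and all non-empty sets $\mcB_1,\dots,\mcB_d\subset\Fq$,
\[
\Av_{\up y\in\mcB_1\times\cdots\times\mcB_d}|\phi(\up y;\Fq)|^{2\theta}\ll_Cq^{\kappa\theta}\prod_{i=1}^d\Bigl(1+\frac{q^\theta}{|\mcB_i|}\Bigr).
\]
\end{proposition}

\begin{proof}
We use induction on $d$, for all $\kappa$ at once. The case $d=0$ is Lemma~\ref{lmuniform}. Let $d\geq1$ and $\phi\neq0$, and put $\gamma=\gamma(\phi)$, so that $\gamma\leq d+\kappa$.

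For $y\in\Fq$, let $\phi_y$ be obtained by setting the first variable equal to $y$. By positivity and Lemma~\ref{lmuniform}, there is a constant $C_1$, depending only on $C$, such that
\[
\sum_{y\in\Fq}\|\phi_y\|_F^2\leq\|\phi\|_F^2\leq C_1|F|^\gamma
\]
for all $F$. In particular $\gamma(\phi_y)\leq\gamma$ for every $y$. Divide by $|F|^\gamma$ and take the mean over $\nu$, where $F=\Fqn$. By Lemma~\ref{lmintegral}, each $y$ with $\gamma(\phi_y)=\gamma$ contributes at least $1$. So there are at most $C_1$ such values. For these, $\phi_y$ satisfies the hypothesis in $d-1$ variables with $\kappa+1$ in place of $\kappa$.

For every other $y$, integrality gives $\gamma(\phi_y)\leq\gamma-1\leq(d-1)+\kappa$. Then $\phi_y$ satisfies the hypothesis with the same $\kappa$. By induction, the average to be estimated is
\[
\ll_C\Bigl(q^{\kappa\theta}+\frac{C_1}{|\mcB_1|}q^{(\kappa+1)\theta}\Bigr)\prod_{i=2}^d\Bigl(1+\frac{q^\theta}{|\mcB_i|}\Bigr).\qedhere
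\]
\end{proof}

\section{Sums of products of Kloosterman sums}

We return to the notation of Section~\ref{secred}. Define $\Kl_k(x;F)$ by replacing $\Fq$, $q$, $\psi$ and $\chi_i$ by $F$, $|F|$, $\psi_F$ and $\chi_{i,F}$. Put $K(x;F)=\Kl_k(cx;F)$.

\begin{proposition}[Katz]\label{prkatz}
For $q$ large in terms of $k$, there is a lisse sheaf $\KL$ of rank $k$ on $\Gm$ over $\Fq$ with the following properties.
\begin{enumerate}
\item It is pure of weight $0$ and geometrically irreducible, and its trace function over $F$ is $(-1)^{k-1}\Kl_k(\cdot\,;F)$.
\item It is tame at $0$, and all its breaks at $\infty$ equal $1/k$. After pullback by $v\mapsto v^k$, the wild inertia group at $\infty$ acts through the Artin--Schreier characters $\mcL_\psi(k\zeta v)$ with $\zeta^k=1$.
\item Since $\up\chi$ is not Kummer-induced, its geometric monodromy group is infinite.
\end{enumerate}
\end{proposition}

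For (1) and (2), see~\cite[4.1.1, 10.4.5]{GKM}, \cite[8.4.2]{ESDE} and~\cite[Prop.~0.8]{Fu}. For (3), see~\cite[8.11.2.1, 8.11.3]{ESDE}, where the identity component is shown to be $\mathrm{SL}_k$, $\mathrm{Sp}_k$ or $\mathrm{SO}_k$. We will not need to know which.

Call two pairs $(r,s)$ and $(r',s')$ in $F\times F^\times$ \emph{linked} if $r=r'$ and $s/s'\in\Omega$.

\begin{lemma}\label{lmproducts}
Let $(r_i,s_i)\in F\times F^\times$ for $1\leq i\leq n$, and let each $K_i$ be $K(\cdot\,;F)$ or its complex conjugate. If one of the pairs is linked to none of the others, then
\[
\sum_{b\in F}\prod_{i=1}^nK_i(s_i(r_i-b))\ll_{k,n}|F|^{1/2}.
\]
\end{lemma}

\begin{proof}
Say that $(r_1,s_1)$ is linked to no other pair. Let $U=\Aa^1-\{r_1,\dots,r_n\}$. Let $\mcF_i$ be the pullback to $U$ of $\KL$ or its dual, according to $K_i$, under $b\mapsto cs_i(r_i-b)$. Up to sign, our sum is the sum over $U(F)$ of the trace function of $\bigotimes\mcF_i$. The Euler--Poincar\'e formula bounds the Betti numbers of this sheaf in terms of $k$ and $n$. By the Riemann Hypothesis, it suffices to show that it has no geometric coinvariants.

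Let $G$ be the geometric monodromy group of $\bigoplus\mcF_i$. Its Lie algebra $\fh$ is semisimple~\cite[1.3.9]{Del}, so it is enough to exclude invariants. Decompose $\fh$ into irreducible representations of $G$. Each is a non-zero ideal, and so has dimension at least $3$. By Proposition~\ref{prkatz}(3), one of them, say $\fa$, acts non-trivially on $\mcF_1$. The vectors of $\mcF_1$ killed by $\fa$ form a proper $G$-stable subspace, which must be zero. If $\fa$ acts trivially on every other $\mcF_j$, it kills no non-zero vector of $\bigotimes\mcF_i$, and we are done.

Suppose instead that $\fa$ acts non-trivially on $\mcF_j$ for some $j\neq1$. Then $\fa$, viewed as an irreducible lisse sheaf on $U_{\bFq}$, embeds in both $\End(\mcF_1)$ and $\End(\mcF_j)$. We show that this forces $(r_1,s_1)$ and $(r_j,s_j)$ to be linked.

If $r_1\neq r_j$, then $\fa$ extends to a lisse sheaf on $\Aa^1$. Its breaks at $\infty$ are at most $1/k$, so its Euler characteristic $\rk\fa-\Swan_\infty\fa$ is positive. This is impossible, since $H^0_c$ and $H^2_c$ vanish for a non-trivial irreducible lisse sheaf on $\Aa^1$. Hence $r_1=r_j$.

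Now $\fa$ is lisse on $\Aa^1-\{r_1\}$ and tame at $r_1$. The tame fundamental group of this curve is abelian and $\rk\fa>1$, so $\fa$ is wild at $\infty$. Thus $\End(\mcF_1)$ and $\End(\mcF_j)$ share a non-trivial character of the wild inertia group. Write $v^k=c(r_1-b)$ and choose $u_1,u_j\in\bFq$ with $u_i^k=s_i$. By Proposition~\ref{prkatz}(2), the characters in $\End(\mcF_i)$ are the $\mcL_\psi(k(\zeta-\zeta')u_iv)$, where $\zeta$ and $\zeta'$ are $k$-th roots of unity. Distinct coefficients of $v$ give distinct characters. Therefore
\[
(\zeta_3-\zeta_4)u_1=(\zeta_1-\zeta_2)u_j\neq0
\]
for some $k$-th roots of unity $\zeta_1,\dots,\zeta_4$. So $s_1/s_j\in\Omega$, a contradiction.
\end{proof}

\section{Conclusion of the proof}\label{secend}

\begin{proof}[Proof of Theorem~\ref{thcomplete}]
The definitions of $X_I$, $X_{II}$, $\bK$, $\Sigma_I$ and $\Sigma_{II}$ make sense over every $F$. After opening the Kloosterman sums, $\Sigma_I$ and $\Sigma_{II}$ are exponential sums in the sense of Definition~\ref{defsum}, of complexity bounded in terms of $k$ and $l$. Indeed, each term contains an even number of Kloosterman sums, so the normalizing factor is an integral power of $|F|$. The conditions defining $X_{II}$ are detected by the trivial character at $ss'\prod_{\omega\in\Omega}(s-\omega s')$, which is a polynomial over $\Fq$.

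For $\up x=(x_1,\dots,x_{2t})\in X_{II}(F)^{2t}$, with $x_j=(r_j,s_j,s_j')$, put
\[
S(\up x)=\sum_{b\in F}\prod_{j=1}^t\bK(x_j,b)\ov{\bK(x_{t+j},b)}.
\]
Expanding the power and summing over each $b_i$ separately gives Xu's identity
\begin{equation}\label{swap}
\sum_{\up b\in F^{2l}}|\Sigma_{II}(\up b,\up0;F)|^{2t}=\sum_{\up x\in X_{II}(F)^{2t}}|S(\up x)|^{2l}.
\end{equation}

Call $\up x$ \emph{degenerate} if each of the $4t$ pairs $(r_j,s_j)$ and $(r_j,s_j')$ is linked to another one. In that case the graph of links has at most $2t$ components. This leaves $O(|F|^{2t})$ choices for the $s_j$ and $s_j'$. By the definition of $X_{II}$, the two pairs coming from the same $x_j$ are not linked. So each $r_j$ equals some other $r_{j'}$, which leaves $O(|F|^t)$ choices for the $r_j$.

Thus there are $O(|F|^{3t})$ degenerate tuples, and for these we use $S(\up x)\ll|F|$. For the remaining $O(|F|^{6t})$ tuples, Lemma~\ref{lmproducts} gives $S(\up x)\ll|F|^{1/2}$. Hence
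\[
\Av_{\up b\in F^{2l}}|\Sigma_{II}(\up b,\up0;F)|^{2t}\ll|F|^{3t}+|F|^{6t-l}.
\]
If $l\geq3t$, Proposition~\ref{prtransfer} applies to $\phi=\Sigma_{II}(\cdot,\up0)^t$ with $\kappa=3t$ and $\theta=1/(2t)$. Its conclusion is~\eqref{c1}.

If we also average over $\up h\in F^4$, orthogonality restricts the right side of~\eqref{swap} to the tuples with
\[
\sum_{j=1}^t(s_j-s_{t+j})=\sum_{j=1}^t(s'_j-s'_{t+j})=0.
\]
There are $O(|F|^{6t-2})$ of these, so
\[
\Av_{\up b\in F^{2l}}\ \Av_{\up h\in F^4}|\Sigma_{II}(\up b,\up h;F)|^{2t}\ll|F|^{3t}+|F|^{6t-2-l}.
\]
If $l\geq3t-2$, Proposition~\ref{prtransfer} in the variables $(\up b,\up h)$, with the same $\kappa$ and $\theta$, gives~\eqref{c2}.

Finally, \eqref{swap} also holds for $\Sigma_I$ and $X_I$. There are then $O(|F|^{4t})$ tuples, each consisting of $2t$ pairs. A degenerate tuple has a graph with at most $t$ components, so there are $O(|F|^{2t})$ degenerate tuples. Hence
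\[
\Av_{\up b\in F^{2l}}|\Sigma_I(\up b;F)|^{2t}\ll|F|^{2t}+|F|^{4t-l}.
\]
If $l\geq2t$, Proposition~\ref{prtransfer} for $\phi=\Sigma_I^t$, with $\kappa=2t$ and $\theta=1/(2t)$, gives~\eqref{c3}.
\end{proof}

\end{document}
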